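\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{A note on embedding a group by its generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized minors generate the coordinate ring of every connected simply connected simple complex Lie group $G$; the last case, $F_4$, is due to Desmet and Dey. We give a short proof that makes no distinction between types. Using the Bruhat decomposition and a computation with $2\times 2$ matrices, we show that the minors embed $G$ as a closed subvariety of an affine space.
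\end{abstract}

\maketitle

\section{Introduction}

Generalized minors were studied by Fomin and Zelevinsky in \cite{FZ99} as analogs, for a simply connected simple complex Lie group $G$, of the minors of a square matrix. Whether they generate the coordinate ring $\mathcal{O}(G)$ matters for cluster theory: as Oya showed in \cite{Oya}, a positive answer identifies $\mathcal{O}(G)$ with the Berenstein--Fomin--Zelevinsky cluster algebra $\mathcal{A}$ and with its upper cluster algebra $\mathcal{U}$, where frozen variables are not inverted.

The answer was obtained in three stages. Ishibashi, Oya and Shen \cite[Proposition 2.2]{IOS23} used minuscule modules to treat the classical types, $E_6$ and $E_7$. Oya \cite{Oya} treated $G_2$ and $E_8$ by means of an invariant product on the quasi-minuscule module $V_s$. Finally, guided by the quantum results of \cite{OQY} and \cite{Dey}, Desmet and Dey \cite{DD} reached $F_4$ by combining three equivariant maps between tensor products of $V_s$ and the adjoint module. Their proof draws on the decomposition of $V_s\otimes V_s$, on the Weyl group action on the zero weight space of $V_s$, and on a simplicity theorem of Popov. It handles $G_2$, $F_4$ and $E_8$ together, and uses minuscule modules for the other types. The purpose of this note is to prove the resulting theorem without any of these tools and without the classification.

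\begin{theoA}\label{th:main}
Let $G$ be a connected simply connected simple complex Lie group. Then the generalized minors of the fundamental modules generate the $\C$-algebra $\mathcal{O}(G)$.
\end{theoA}

The argument also works over $\Z$ (Remark~\ref{rem:Z}), which was left open for $F_4$ in \cite{DD}.

\subsection*{Strategy of the proof}
We do not express matrix coefficients in terms of minors. Instead, we show that the map $\Psi\colon G\to\C^d$ given by the minors is a proper injective immersion. Two elements with the same minors can be translated into the big cell, where they take the form $g$ and $pgq$, with $p$ lower and $q$ upper unipotent. Comparing $2\times 2$ blocks shows that this situation persists when $p$ is conjugated by a simple reflection. Hence all Weyl group conjugates of $p$ are lower unipotent, and $p=1$; likewise $q=1$. Carried out over the dual numbers, this proves that $\Psi$ is an injective immersion. Properness follows from the compactness of the flag variety.

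The ingredients are classical. The determinant of our $2\times2$ block is the subject of \cite[Theorem 1.17]{FZ99}. Recovering an element from minors one simple reflection at a time is in the spirit of the Chamber Ansatz (see \cite{FZ99, MR04}). The fact that the extremal Pl\"ucker coordinates have no common zero on the flag variety, which gives properness, is also well known (see, for example, \cite{FZ00}).

\section{Preliminaries and Background}

\noindent Fix a maximal torus $T\subseteq G$ with normalizer $N$, and opposite Borel subgroups $B^\pm=TU^\pm$ with unipotent radicals $U^\pm$. Let $\alpha_i$ and $\varpi_i$ ($i\in I$) be the simple roots and the fundamental weights. Under the homomorphism $\varphi_i\colon \mathrm{SL}_2\to G$ attached to $\alpha_i$, put
\[
x_i(b):=\varphi_i\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
y_i(a):=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
s_i:=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
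\]
For each $w$ in the Weyl group $W=N/T$, choose a representative $\dot w$ that is a product of the $s_i$. The longest element of $W$ is $w_0$. Recall that, as a variety, $U^\pm$ is the product of its root subgroups taken in any order.

\subsection*{Generalized minors}
Let $V_i$ be the simple module of highest weight $\varpi_i$, with highest weight vector $v_i$. Let $f_i\in V_i^*$ take the value $1$ on $v_i$ and vanish on the other weight spaces, and put $\Delta_i(g):=f_i(gv_i)$. Up to non-zero scalars, the \emph{generalized minors} of the fundamental modules are the coordinates of the map
\[
\Psi\colon G\to \C^d,\qquad \Psi(g):=\big(\Delta_i(\dot w_1\, g\,\dot w_2)\big)_{i\in I,\ w_1,w_2\in W}.
\]
Multiplying $g$ on either side by an element of $N$ permutes and rescales these coordinates. Therefore,
\begin{equation}\label{eq:N}
\Psi(g)=\Psi(g')\ \Longrightarrow\ \Psi(ngn')=\Psi(ng'n')\qquad (n,n'\in N).
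\end{equation}

\subsection*{The big cell}
Multiplication identifies $U^-\times T\times U^+$ with an open subvariety $\Omega$ of $G$. We need three standard facts.
\begin{enumerate}
\item[(a)] The values $\Delta_i(g)$, $i\in I$, determine the $T$-component of $g\in\Omega$.
\item[(b)] $\Omega=\{g\in G\mid \Delta_i(g)\neq0\text{ for all }i\in I\}$.
\item[(c)] $G=\bigcup_{w}\dot w^{-1}\Omega=\bigcup_w\Omega\,\dot w^{-1}$.
\end{enumerate}
Indeed, by the Bruhat decomposition, any $g\in G$ is of the form $pnq$ with $p\in U^-$, $n\in N$ and $q\in U^+$. Then $\Delta_i(g)=f_i(nv_i)$, which is non-zero exactly when $n$ fixes $\varpi_i$. This gives (b). If $n\in T$, then $\Delta_i(g)=\varpi_i(n)$, and (a) follows because the $\varpi_i$ form a basis of the character group of $T$. Finally, ordering the root subgroups suitably shows that $n^{-1}pn$ and $nqn^{-1}$ lie in $U^-U^+$. So $n^{-1}g$ and $gn^{-1}$ lie in $\Omega$, which gives (c).

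\subsection*{Coordinate rings}
The coordinates of $\Psi$ generate $\mathcal{O}(G)$ if and only if $\Psi$ is a closed embedding of algebraic varieties. This can be tested in the classical topology: a morphism of complex varieties is a closed embedding if and only if the associated holomorphic map is one \cite[Expos\'e XII, Proposition 3.2]{SGA1}. For manifolds, the latter means that the map is injective, has injective differential at every point, and is proper.

\section{Main results}

In Lemma~\ref{lem:block} and Proposition~\ref{prop:inj}, we take points with values in the local ring $R:=\C[\varepsilon]/(\varepsilon^2)$. Since $G(R)$ is the tangent bundle of $G$, this treats points and tangent vectors at once. By (b), an element $g\in G(R)$ lies in $\Omega(R)$ exactly when all the $\Delta_i(g)$ are units.

For $i\in I$, consider the following matrix of generalized minors:
\[
M_i(g):=\begin{pmatrix}\Delta_i(g)&\Delta_i(gs_i)\\[2pt] \Delta_i(s_i^{-1}g)&\Delta_i(s_i^{-1}gs_i)\end{pmatrix}.
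\]

\begin{lemma}\label{lem:block}
Let $i\in I$, $s:=s_i$, $g\in\Omega(R)$, $p\in U^-(R)$ and $q\in U^+(R)$.
\begin{enumerate}
\item If $M_i(pgq)=M_i(g)$, then $s^{-1}ps\in U^-(R)$ and $s^{-1}qs\in U^+(R)$.
\item $\Omega(R)$ contains at least one of $s^{-1}g$ and $s^{-1}gs$, and at least one of $gs$ and $s^{-1}gs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V_i=E\oplus E'$, where $E$ is the sum of the weight spaces of weights $\varpi_i$ and $\varpi_i-\alpha_i$, and $E'$ is the sum of the others. Then $E$ is the standard $\mathrm{SL}_2$-module via $\varphi_i$, with basis $v_i, sv_i$, and $M_i(g)$ is the $(E,E)$-block of $g$ in this basis.

Write $p=y_i(a)p'$ and $q=x_i(b)q'$, where $p'$ and $q'$ involve only the root subgroups of $U^-$ and $U^+$ for roots other than $\pm\alpha_i$. The only weight of $V_i$ above $\varpi_i-\alpha_i$ is $\varpi_i$. Hence $U^+$ preserves $E$ and $q'$ acts trivially on it, while $U^-$ preserves $E'$ and $p'$ acts trivially on $V_i/E'$. It follows that
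\begin{equation}\label{eq:block}
M_i(pgq)=\begin{pmatrix}1&0\\a&1\end{pmatrix}M_i(g)\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\end{equation}

In (1), comparing off-diagonal entries gives $a\Delta_i(g)=b\Delta_i(g)=0$, so $a=b=0$. Thus $p=p'$ and $q=q'$, and the claim follows because $s$ permutes the positive roots other than $\alpha_i$.

For (2), note that $M_i(t)$ is invertible for $t\in T(R)$. Applying \eqref{eq:block} to the decomposition of $g$ in $U^-TU^+$, we see that $M_i(g)$ is invertible. As $R$ is local, the second row and the second column of $M_i(g)$ each contain a unit. For $j\neq i$, the element $s$ fixes $v_j$ and $f_j$, so $\Delta_j$ takes the unit value $\Delta_j(g)$ on each of $s^{-1}g$, $gs$ and $s^{-1}gs$. Now apply (b).
\end{proof}

\begin{prop}\label{prop:inj}
The map $\Psi$ is injective on $G(R)$. Equivalently, $\Psi$ is injective and has injective differential at every point.
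\end{prop}

\begin{proof}
Call $(p,g,q)\in U^-(R)\times\Omega(R)\times U^+(R)$ \emph{admissible} if $\Psi(pgq)=\Psi(g)$. We claim that this forces $p=q=1$.

Given an admissible triple and any $i\in I$, Lemma~\ref{lem:block}(2) provides $n\in\{1,s_i\}$ with $s_i^{-1}gn\in\Omega(R)$. By Lemma~\ref{lem:block}(1) and \eqref{eq:N}, the triple
\[
\big(s_i^{-1}ps_i,\ \ s_i^{-1}gn,\ \ n^{-1}qn\big)
\]
is again admissible. Repeating this step along a word for $\dot w_0$, we obtain $\dot w_0^{-1}p\,\dot w_0\in U^-(R)$. This element also lies in $U^+(R)$, so $p=1$. In the same way, the triple $(n^{-1}pn,\ n^{-1}gs_i,\ s_i^{-1}qs_i)$ is admissible for some $n\in\{1,s_i\}$, and repeating this step gives $q=1$.

Now let $g,g'\in G(R)$ satisfy $\Psi(g)=\Psi(g')$. By \eqref{eq:N} and the open cover (c), we may assume that $g\in\Omega(R)$. By (b) and (a), $g'$ lies in $\Omega(R)$ and has the same $T$-component as $g$. Hence $g'=pgq$ for an admissible triple $(p,g,q)$, and so $g'=g$.
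\end{proof}

We now return to complex points and the classical topology.

\begin{prop}\label{prop:proper}
The map $\Psi$ is proper.
\end{prop}

\begin{proof}
Fix $i\in I$, a norm on $V_i$, and the dual norm on $V_i^*$. For $x\in G$, write $f_ix$ for the functional $v\mapsto f_i(xv)$. There is a constant $c>0$ such that
\begin{equation}\label{eq:norm}
\|xv_i\|\leq c\max_{w\in W}|\Delta_i(\dot wx)|,\qquad
\|f_ix\|\leq c\max_{w\in W}|\Delta_i(x\dot w)|
\end{equation}
for all $x\in G$. Indeed, the ratio $\max_w|\Delta_i(\dot wx)|/\|xv_i\|$ is a continuous function on the compact space $G/B^+$, and it has no zero by (c). The second inequality is obtained in the same way from $B^-\backslash G$.

For $k,g\in G$, apply the second inequality to $x=kg$ and then the first to $x=g\dot w$. This gives
\begin{equation}\label{eq:bound}
\|f_ikg\|\leq c\,\|f_ik\|\max_{w\in W}\|g\dot wv_i\|\leq c^2\,\|f_ik\|\,\|\Psi(g)\|_\infty .
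\end{equation}
Since $V_i^*$ is simple, it has a basis consisting of functionals $f_ik$. So, if $\Psi$ is bounded on a subset of $G$, that subset has bounded image in each $\mathrm{End}(V_i)$. The faithful module $\bigoplus_iV_i$ realizes $G$ as a closed subgroup of $\prod_i\mathrm{SL}(V_i)$, hence as a closed subset of $\prod_i\mathrm{End}(V_i)$. Therefore, preimages of compact sets under $\Psi$ are compact.
\end{proof}

\begin{cor}[= Theorem~\ref{th:main}]
The coordinates of $\Psi$ generate $\mathcal{O}(G)$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:inj} and~\ref{prop:proper}, $\Psi$ is a closed embedding. So the pullback map $\mathcal{O}(\C^d)\to\mathcal{O}(G)$ is surjective.
\end{proof}

\begin{remark}\label{rem:Z}
In \cite{OQY}, generation is proved over $\Z$ outside types $F_4$ and $G_2$, and over $\Z[\frac12]$ in type $G_2$. Our proof gives generation over $\Z$ in every type. To see this, regard $G$ as the simply connected Chevalley group scheme over $\Z$, and $V_i$ as the Weyl module over $\Z$ generated by $v_i$. A proper monomorphism of schemes is a closed embedding \cite[18.12.6]{EGA}. The proofs of Lemma~\ref{lem:block} and Proposition~\ref{prop:inj} apply to every local ring $R$, so $\Psi$ is a monomorphism.

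For properness we use the valuative criterion. Let $\mathfrak{o}$ be a discrete valuation ring with fraction field $K$, and let $g\in G(K)$ satisfy $\Psi(g)\in\mathfrak{o}^d$. We must show that $g\in G(\mathfrak{o})$. The Iwasawa and Cartan decompositions \cite[\S8]{Ste} state that
\[
G(K)=G(\mathfrak{o})B^+(K)=B^-(K)G(\mathfrak{o})=G(\mathfrak{o})T(K)G(\mathfrak{o}).
\]
Give $V_i\otimes K$ the maximum norm for a $\Z$-basis of $V_i$. Then \eqref{eq:norm} holds with $c=1$: the first two decompositions reduce this to $x\in G(\mathfrak{o})$, where it follows from (c) over the residue field. By \eqref{eq:bound}, each $\Delta_i$ therefore takes values in $\mathfrak{o}$ on $G(\mathfrak{o})gG(\mathfrak{o})$. Choose $t\in T(K)$ in this double coset. The elements $\Delta_i(\dot w^{-1}t\dot w)=(w\varpi_i)(t)$, $w\in W$, lie in $\mathfrak{o}$ and have product $1$, so they are units. Hence $t\in T(\mathfrak{o})$ and $g\in G(\mathfrak{o})$.
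\end{remark}

We also recover the cluster-theoretic consequence drawn in \cite{Oya} and \cite{DD}.

\begin{cor}
In every type, $\mathcal{O}(G)=\mathcal{A}=\mathcal{U}$ over $\C$.
\end{cor}

\begin{proof}
These equalities are \cite[Theorem 3.1]{Oya} outside type $F_4$. The proof given there uses the restriction on the type only to know that generalized minors generate $\mathcal{O}(G)$, which holds by Theorem~\ref{th:main}.
\end{proof}

\subsection*{AI declaration}
This note, including its proofs, was produced by an AI model.

\end{document}
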